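\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Gradient Solitons with Symmetry]{Short Proofs of Rigidity for Gradient
Ricci Solitons with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Wylie proved that homogeneous gradient Ricci solitons are rigid,
as are noncompact shrinking gradient solitons of cohomogeneity one with bounded
curvature and nonnegative Ricci and radial curvatures. We give shorter proofs
of both theorems by applying the contracted Bianchi identity to a vector field
of constant length. The first theorem becomes a pointwise computation. The
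second becomes a first order differential inequality along a geodesic, and
holds without the hypotheses of bounded curvature and nonnegative Ricci
curvature.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proofs of the two main theorems of Petersen and
Wylie in \cite{PW-symmetry}. A gradient soliton is a Riemannian manifold
$(M^{n},g)$, here always complete and connected, with a function $f$ such that
\begin{equation*}
\Ric+\Hess f=\lambda g
\end{equation*}
for a constant $\lambda$. The cases $\lambda>0$, $\lambda=0$, and $\lambda<0$
are called shrinking, steady, and expanding. The soliton is \emph{rigid} if it
is covered by a product $N\times\mathbb{R}^{k}$ in which $N$ is Einstein and
$f=\frac{\lambda}{2}|x|^{2}$, up to an affine function of
$x\in\mathbb{R}^{k}$. When $\lambda\neq0$ a translation reduces the affine term
to a constant.

We begin with the homogeneous case, \cite[Theorem 1.1]{PW-symmetry}.

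\begin{theorem}
\label{homogeneous}
A gradient soliton with a transitive isometry group is rigid.
\end{theorem}

The original proof uses Killing fields, the de Rham decomposition, a splitting
lemma for $f$, and a separate result for steady solitons. Petersen and Wylie
gave a second proof in \cite{PW-homogeneous}, as part of a structure theory
for functions with invariant Hessian, and Krishnan and Pediconi \cite{KP}
treated locally homogeneous spaces. We take two ideas from
\cite{PW-homogeneous}: isometries change $f$ by affine functions, and the
argument can end with a Bochner type identity. The simplification is to pass
directly from one to the other by projecting $\nabla f$. There is then no need
to decompose $f$ or the isometry group, and no division into cases.

For the second theorem, call a soliton \emph{rectifiable} if $|\nabla f|$ is
locally constant along the level sets of $f$ away from critical points. This
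includes solitons of cohomogeneity one, meaning, as in \cite{PW-symmetry},
those with a cohomogeneity one isometric action that preserves $f$.

\begin{theorem}
\label{cohom1}
Let $(M,g,f)$ be a noncompact shrinking gradient soliton whose radial
curvatures $\sec(E,\nabla f)$ are nonnegative. If it has cohomogeneity one, or
more generally is rectifiable, then it is rigid.
\end{theorem}

In \cite{PW-symmetry} this is proved under the further assumptions that the
curvature is bounded and $\Ric\geq0$. That proof uses Shi's derivative
estimates to show that $f$ is convex at infinity, and then applies a weighted
Liouville theorem to a truncation of the scalar curvature. Catino, Mazzieri,
and Mongodi \cite{CMM} adapted it to $\rho$-Einstein solitons. We replace all
of these steps by Lemma \ref{key}, which concerns ordinary differential
inequalities on one geodesic.

The convexity of level sets in that lemma is the Riccati argument of
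\cite{PW-symmetry}. The closest relative of the remaining step is the work of
Shi and Xu \cite{Shi-Xu}. They integrate the divergence free tensor
$e^{-f}\Ric$ against the Hessian of a Busemann function to reprove the
compactness theorem of Munteanu and Wang \cite{MW}. We use the same kind of
pairing, but pointwise, and obtain its sign from the radial curvatures alone.

Three published facts are used, all of which have counterparts in the original
proof.

\begin{enumerate}
\item[(A)] On a noncompact shrinking gradient soliton, $f(x)\rightarrow\infty$
as $x\rightarrow\infty$ \cite[Theorem 1.1]{Cao-Zhou}.

\item[(B)] A soliton metric is real analytic in harmonic coordinates
\cite{Dancer-Wang, Ivey}. So if $\scal$ is constant on a nonempty open set,
then it is constant.

\item[(C)] A shrinking gradient soliton with constant scalar curvature and
$R(\cdot,\nabla f)\nabla f=0$ is rigid \cite[Theorem 1.2]{PW-rigidity}.
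\end{enumerate}

Sections 2 and 3 prove both theorems in the full generality of
\cite{PW-symmetry}. Section 4 removes the curvature bound and, for
completeness, includes a proof of (C). The sign condition in Theorem
\ref{cohom1} cannot be omitted, because of the $U(n)$ invariant examples of
Feldman, Ilmanen, and Knopf \cite{FIK}.

\section{Invariant Fields on Gradient Solitons}

In this section we prove Theorem \ref{homogeneous}. We identify symmetric
$2$-tensors with self-adjoint operators. Both of our proofs rest on the
contracted Bianchi identity $\Div\Ric=\frac{1}{2}d\,\scal$ and the product rule
\begin{equation}
\Div(T(X))=(\Div T)(X)+\langle T,\nabla X\rangle  \label{product}
\end{equation}
for a symmetric tensor $T$ and a vector field $X$.

Call a function \emph{affine} if its Hessian vanishes. The gradients of affine
functions form a vector space of parallel fields. Choose an orthonormal basis
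$\nabla x_{1},\dots,\nabla x_{k}$ for it, where possibly $k=0$. The flows of
these fields give an isometry $M=N\times\mathbb{R}^{k}$, and the affine
functions on $M$ are exactly the affine functions of $x=(x_{1},\dots,x_{k})$.
Let $P$ be the orthogonal projection onto $TN$. It is parallel, and it commutes
with all isometries since they preserve the space of affine functions.

\begin{theorem}
On a homogeneous gradient soliton, $N$ is Einstein and
$f-\frac{\lambda}{2}|x|^{2}$ is affine.
\end{theorem}

\begin{proof}
Let $X=P(\nabla f)$. An isometry $\varphi$ preserves $\Hess f=\lambda g-\Ric$,
so $f\circ\varphi-f$ is affine and $P$ annihilates its gradient. Hence $X$ is
invariant under all isometries, and $|X|$ is constant.

As $\Ric$ takes values in $TN$, we have
\begin{equation*}
T:=\nabla X=P\circ(\lambda I-\Ric)=\lambda P-\Ric.
\end{equation*}
This tensor is symmetric, so $T(X)=\frac{1}{2}\nabla|X|^{2}=0$. It is
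divergence free because $\scal$ is constant. Therefore (\ref{product}) reads
$0=|T|^{2}$. Thus $\Ric=\lambda P$ and
$\Hess f=\lambda(I-P)=\Hess\left(\frac{\lambda}{2}|x|^{2}\right)$.
\end{proof}

\section{Rectifiability}

We now turn to Theorem \ref{cohom1}, so let $\lambda>0$. After adding a
constant to $f$ we have the standard identities (see \cite{PW-rigidity})
\begin{equation}
\nabla\scal=2\Ric(\nabla f),\qquad\scal+|\nabla f|^{2}=2\lambda f.
\label{standard}
\end{equation}

Rectifiability says that $d|\nabla f|^{2}\wedge df=0$, and it suffices to check
this on a dense set. It holds if $f=h(r)$ for a distance function $r$, which is
the definition in \cite{PW-symmetry}. It also holds in cohomogeneity one,
since $f$ and $|\nabla f|$ are constant on the principal orbits.

Since $\nabla|\nabla f|^{2}=2(\lambda I-\Ric)(\nabla f)$, the condition means
that $\nabla f$ is an eigenvector of $\Ric$ wherever it is nonzero. On the set
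of such points define
\begin{equation*}
u=|\nabla f|,\quad\nu=\frac{\nabla f}{u},\quad\Ric(\nu)=\rho\nu,\quad
A=\nabla\nu,\quad m=\tr A.
\end{equation*}

\begin{proposition}
On a rectifiable soliton $A$ is symmetric and the integral curves of $\nu$ are
geodesics. Along them
\begin{align}
A^{\prime} & =-A^{2}-R(\cdot,\nu)\nu, & m^{\prime} & =-|A|^{2}-\rho,
\label{riccati}\\
u^{\prime} & =\lambda-\rho, & (u-m)^{\prime} & \geq\lambda,  \label{speed}
\end{align}
and
\begin{equation}
\rho^{\prime}=(u-m)\rho+\tr\left(A\circ(\lambda I-uA)\right).  \label{bianchi}
\end{equation}
\end{proposition}

\begin{proof}
We have $\nabla u=\nabla_{\nu}\nabla f=(\lambda-\rho)\nu$. Differentiating
$\nabla f=u\nu$ therefore gives
\begin{equation}
\lambda I-\Ric=(\lambda-\rho)\,g(\nu,\cdot)\,\nu+uA.  \label{hessian}
\end{equation}
So $A$ is symmetric and $\nabla_{\nu}\nu=A(\nu)=0$. Thus $\nu$ is locally the
gradient of a distance function, and (\ref{riccati}) is the Riccati equation
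and its trace. It follows that $(u-m)^{\prime}=\lambda+|A|^{2}$, which
completes (\ref{speed}).

By (\ref{standard}), $\Div\Ric=\Ric(\nabla f,\cdot)$. Taking $T=\Ric$ and
$X=\nu$ in (\ref{product}) yields
\begin{equation*}
\rho^{\prime}+m\rho=u\rho+\langle\Ric,A\rangle.
\end{equation*}
This is (\ref{bianchi}), as $A(\nu)=0$ and $\Ric=\lambda I-uA$ on $\nu^{\perp}$.
\end{proof}

A \emph{flow line} is a maximal integral curve $\gamma:(a,b)\rightarrow M$ of
$\nu$. Since $M$ is complete, $\gamma$ converges to a critical point of $f$ at
any finite endpoint, so $u\rightarrow0$ there. The next lemma is the main step.

\begin{lemma}
\label{key}
On a rectifiable shrinking soliton with $\sec(E,\nabla f)\geq0$, the function
$\rho$ vanishes along every flow line with $b=\infty$.
\end{lemma}

\begin{proof}
The curvature assumption gives $\rho\geq0$. For a parallel unit field $E$, the
function $y=g(A(E),E)$ satisfies $y^{\prime}\leq-y^{2}$ by (\ref{riccati}). It
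is never negative, as it would then reach $-\infty$ in finite time. If
$y(t)>0$, then $y>0$ and $(1/y)^{\prime}\geq1$ on $(a,t]$. Hence
\begin{equation*}
0\leq A\leq\frac{1}{t-a}I.
\end{equation*}
If $a=-\infty$, this says that $A=0$, and then $\rho=0$ by (\ref{riccati}).
Otherwise $u\rightarrow0$ at $a$ and $u^{\prime}\leq\lambda$, so
$u\leq\lambda(t-a)$. Thus $0\leq uA\leq\lambda I$, and (\ref{bianchi}) gives
\begin{equation*}
\rho^{\prime}\geq(u-m)\rho.
\end{equation*}

Suppose that $\rho$ is positive at some time. By this inequality it stays
positive. It is also eventually nondecreasing, because $u-m\rightarrow\infty$
by (\ref{speed}). So $m^{\prime}\leq-\rho\leq-\varepsilon$ for some
$\varepsilon>0$ and all large $t$, which contradicts $m\geq0$.
\end{proof}

We can now prove Theorem \ref{cohom1} in a form that already contains the
result of \cite{PW-symmetry}.

\begin{theorem}
\label{bounded}
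Theorem \ref{cohom1} holds when the scalar curvature is bounded above.
\end{theorem}

\begin{proof}
The open set $\Omega=\{2\lambda f>\sup\scal\}$ is nonempty by (A). Going
forward along a flow line from a point of $\Omega$, the function $f$ increases,
so $u^{2}=2\lambda f-\scal$ stays away from zero. Hence $b=\infty$ for every
flow line that meets $\Omega$.

By Lemma \ref{key}, $\nabla\scal=2\rho\nabla f=0$ on $\Omega$. So $\scal$ is
constant by (B), and $\Ric(\nabla f,\nabla f)=0$ on $M$ by (\ref{standard}).
The nonnegative operator $R(\cdot,\nabla f)\nabla f$ then has zero trace. It
therefore vanishes, and (C) applies.
\end{proof}

\section{Unbounded Curvature and Radial Flatness}

The bound on $\scal$ was used only to find the set $\Omega$. So Theorem
\ref{cohom1} follows in general from the second paragraph of the last proof and
the following lemma.

\begin{lemma}
A noncompact rectifiable shrinking soliton contains a nonempty open set
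$\Omega$ such that $b=\infty$ for every flow line that meets $\Omega$.
\end{lemma}

\begin{proof}
By (A) and Sard's theorem there is a regular value $c>n/2$ for which
$\Sigma=f^{-1}(c)$ is compact and nonempty.

First we show that every flow line that meets $\{f>c\}$ crosses $\Sigma$. If
not, it stays in $\{f>c\}$. The trace of (\ref{hessian}) and (\ref{standard})
then give
\begin{equation*}
u^{\prime}=\lambda(n-2f)+u(u-m)\leq-\lambda(2c-n)+u(u-m).
\end{equation*}
Recall that $(u-m)^{\prime}\geq\lambda$. If $a$ is finite, then $u\rightarrow0$
and $u-m$ is bounded above as $t\rightarrow a$. So $u^{\prime}<0$ near $a$,
contradicting $u>0$. If $a=-\infty$, then $u-m<0$ and hence $u^{\prime}<0$ near
$-\infty$. So $f^{\prime}=u$ has a positive lower bound there, contradicting
$f>c$.

Next let $b(p)$ be the final time of the flow line that is at $p\in\Sigma$ when
$t=0$. We claim that $b$ is constant on each component $\Sigma_{0}$ of
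$\Sigma$. We may assume that its infimum $b_{0}$ on $\Sigma_{0}$ is finite. The
flow of $\nu$ preserves $\nu^{\perp}$, as $\nu$ is locally the gradient of a
distance function, and $du$ vanishes on $\nu^{\perp}$. So
$|\nabla f|(\exp_{p}(t\nu))$ is independent of $p\in\Sigma_{0}$ for
$0\leq t<b_{0}$, and by continuity for $t=b_{0}$. Its value at $b_{0}$ is zero,
since otherwise by compactness all these flow lines would continue for a
uniform time past $b_{0}$. Thus $b=b_{0}$ on $\Sigma_{0}$.

If $b$ were finite on each of the finitely many components, then all regular
points of $\{f>c\}$ would lie within a bounded distance of $\Sigma$. But $f$
attains arbitrarily large regular values. So $b=\infty$ on some component, and
we let $\Omega$ be the union of the flow lines through it.
\end{proof}

Finally we prove (C). The argument follows the outline in \cite{PW-rigidity},
with O'Neill's formula supplying the flatness of the normal bundle.

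\begin{proof}[Proof of (C)]
Add a constant to $f$ so that $|\nabla f|^{2}=2\lambda f$, and let
$N=f^{-1}(0)$, the critical set. Off $N$ the function $r=\sqrt{2f/\lambda}$ is
smooth with $|\nabla r|=1$. Its gradient curves are geodesics that continue
forever forwards and reach $N$ after time $r$ backwards. Hence $N$ is nonempty
and $r=d(\cdot,N)$.

To see that $N$ is a submanifold, put $V=\nabla f$ and $H=\nabla V$, so that
$HV=\lambda V$. Differentiating at $p\in N$ gives $H_{p}^{2}=\lambda H_{p}$.
Use an orthonormal frame near $p$ to view $V$ as a map into $\mathbb{R}^{n}$
and $H$ as a matrix function. Near $p$,
\begin{equation*}
|H_{p}V-\lambda V|=|(H_{p}-H)V|\leq\tfrac{\lambda}{2}|V|.
\end{equation*}
So $N$ is locally the zero set of $H_{p}V$. This map has derivative
$\lambda H_{p}$ at $p$, and is thus a submersion into the image of $H_{p}$.

A unit speed geodesic leaving $N$ orthogonally has $r=t$ for small $t>0$. It is
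therefore a gradient curve of $r$, and minimizes the distance to $N$ for all
time. So $N$ has no focal points. Exactly one such geodesic passes through each
point off $N$, so the normal exponential map $\Phi:T^{\perp}N\rightarrow M$ is
a diffeomorphism.

Use the normal connection to write tangent vectors at $v\in T^{\perp}N$ as
pairs $(Y,Z)$, with $Y$ tangent and $Z$ normal to $N$. Then
$d\Phi_{v}(Y,Z)=J(1)$, where $J$ is the Jacobi field along $\Phi(tv)$ with
$J(0)=Y$ and $J^{\prime}(0)=B_{v}Y+Z$, and $B_{v}$ is the shape operator of
$N$. Radial flatness gives $J^{\prime\prime}=0$, so $J(1)$ is the parallel
translate of $Y+B_{v}Y+Z$. As there are no focal points, $I+sB_{v}$ is
invertible for every real $s$. Hence the symmetric operator $B_{v}$ is zero,
and $\Phi^{\ast}g$ is the metric $|Y|^{2}+|Z|^{2}$.

For this metric $\pi:T^{\perp}N\rightarrow N$ is a Riemannian submersion with
flat, totally geodesic fibers. O'Neill's formula \cite[9.37 and 9.59]{Besse}
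gives
\begin{equation*}
\scal(v)=\scal_{N}(\pi(v))-\tfrac{1}{4}\sum_{i,j}
|R^{\perp}(e_{i},e_{j})v|^{2},
\end{equation*}
where $R^{\perp}$ is the normal curvature and the $e_{i}$ form an orthonormal
basis of $T_{\pi(v)}N$. Since $\scal$ is constant along each fiber,
$R^{\perp}=0$. So $M$ is covered by the product
$\widetilde{N}\times\mathbb{R}^{k}$, where $\widetilde{N}$ is the universal
cover of $N$ and $f=\frac{\lambda}{2}|x|^{2}$. The soliton equation then says
that $\widetilde{N}$ is Einstein.
\end{proof}

\end{document}
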